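\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage[margin=30mm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cinf}{c_\infty}
\newcommand{\cp}{\mathbin{\square}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[An Infinitely Fast Robber in Cartesian Products]{Catching an Infinitely Fast Robber\\ in Cartesian Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that more than $N/(10^5\Delta(d+W))$ cops are needed to catch an infinitely fast robber in a cartesian product of $d$ connected graphs with maximum degree at most $\Delta$. Here $N$ is the product of their orders and $W$ is the Euclidean norm of the vector of orders. The bound is tight up to an absolute constant factor for every grid and torus. In particular, the $d$-dimensional hypercube needs $\Theta(2^d/d)$ cops, which closes a gap left by Mehrabian and by Kinnersley and Townsend. For grids of side $n\gg\sqrt d$ we also find the leading constant. For example, the $n\times n\times n$ grid needs $(\frac34+o(1))n^2$ cops.
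\end{abstract}

\maketitle

Pursuit games are closely tied to graph structure. Seymour and Thomas \cite{ST} showed that treewidth measures the number of cops needed to catch an arbitrarily fast robber, when the cops travel by helicopter. If the cops have to walk, one obtains the parameter $\cinf(G)$ of Fomin et al.~\cite{FGKNS}. It is at most $\tw(G)+1$ \cite{Meh10}, but can be much smaller, since a walking cop threatens all her neighbours at once.

This note studies $\cinf$ for cartesian products, where even the basic examples have been open. For the hypercube $Q_d$, Mehrabian \cite{Meh12} proved $\Omega(2^d/d^{3/2})\leq\cinf(Q_d)\leq O(2^d/d)$. Kinnersley and Townsend \cite{KT} raised the lower bound to $2^{d-3}/(d\ln d)$. For the $d$-dimensional grid of side $n$, Mehrabian's bounds are $n^{d-1}/4d^2$ and $n^{d-1}$, and he gave similar bounds for tori. Kinnersley and Townsend determined the case $d=2$ up to an additive constant. For $d=3$ and large $n$ they obtained the bounds $0.7172n^2$ and $(0.75+o(1))n^2$, and they extended the upper bound to higher dimensions. We determine the order of magnitude for all hypercubes, grids and tori, and the asymptotic value for grids of side $n\gg\sqrt d$.

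Our starting point is Wood's lower bound on the treewidth of a product \cite{Wood}. He routes through copies of the factors that a given set hits only lightly, and glues them together by a majority argument. We do this at every distance scale around the robber. Each scale has a majority component, and the majorities at consecutive scales must meet. Hence the losses at different scales do not add up, which is what saves the logarithm. We begin with the definitions.

In the game, the cops choose vertices of a graph $G$, and then the robber chooses a vertex. The two sides then move alternately, cops first. In a move, each cop stays still or crosses one edge, whereas the robber may follow any path that contains no cop. The cops win if one of them occupies the robber's vertex. The least number of cops that can force a win is $\cinf(G)$.

The \emph{cartesian product} $G_1\cp\cdots\cp G_d$ has vertex set $V(G_1)\times\dots\times V(G_d)$. Two vertices are adjacent if they differ in just one coordinate $i$, and their $i$-th coordinates are adjacent in $G_i$. Fixing the other coordinates gives a \emph{copy} of $G_i$. For a vertex set $F$, let $\partial F$ be the set of vertices outside $F$ with a neighbour in $F$. For a matrix $J$ indexed by vertices, let $J(v,F):=\sum_{u\in F}J(v,u)$. Inequalities between matrices are entrywise.

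All scales are controlled at once by the following case of Hopf's maximal inequality. See \cite{Garsia} for a short proof, and \cite{HKS} for an earlier use on the hypercube.

\begin{theorem}[\cite{Hopf}]\label{hopf}
Let $S$ be a doubly stochastic matrix indexed by a finite set $V$, let $h:V\to[0,\infty)$, and let $\alpha>0$. Then all but at most $\frac1\alpha\sum_u h(u)$ elements $v\in V$ satisfy $\sum_{j=0}^{k-1}(S^jh)(v)\leq\alpha k$ for every $k\geq1$.
\end{theorem}

Here is our main result.

\begin{theorem}\label{main}
Let $G=G_1\cp\cdots\cp G_d$, where each $G_i$ is a connected graph with $n_i\geq2$ vertices and maximum degree at most $\Delta$. Let $N:=n_1\cdots n_d$ and $W:=(n_1^2+\dots+n_d^2)^{1/2}$. Then
$$\cinf(G)>\frac{N}{10^5\,\Delta\,(d+W)}.$$
\end{theorem}

Fix such a graph $G$. A \emph{position} is a function $f$ giving the number of cops on each vertex. A \emph{successor} of $f$ is a set $X$ that can be the set of occupied vertices after one move of the cops from $f$. A vertex is \emph{safe} for $f$ if, for every successor $X$, it lies in a component of $G-X$ with more than $N/2$ vertices. The following criterion is similar to those used in \cite{Meh12,KT}.

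\begin{lemma}\label{safe}
If every position of $m$ cops has a safe vertex, then $\cinf(G)>m$.
\end{lemma}

\begin{proof}
The robber starts at a safe vertex. Say the cops move to a position $f'$ with occupied set $X$. The robber now lies in the unique component of $G-X$ with more than $N/2$ vertices. Since the cops may stay still, $X$ is also a successor of $f'$. So this component contains a safe vertex for $f'$. The robber runs there and repeats.
\end{proof}

For $\kappa\geq1$, call a non-negative matrix $J$ indexed by the vertices of a graph \emph{$\kappa$-smooth} if $J(a,b)\leq\kappa J(a,c)$ for all vertices $a$ and all adjacent $b,c$. This property is preserved by sums and by left multiplication by non-negative matrices. An edge of $G$ changes only one coordinate, so a tensor product of $\kappa$-smooth matrices on $G_1,\dots,G_d$ is $\kappa$-smooth on $G$. Each cop crosses at most one edge in a move. Hence, for every $\kappa$-smooth $J$ on $G$ and every successor $X$ of $f$,
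\begin{equation}\label{smooth}
J(v,X)\leq\kappa\,(Jf)(v).
\end{equation}
The right-hand side does not depend on the move that the cops choose.

Let $M_i$ be the symmetric stochastic matrix on $V(G_i)$ whose off-diagonal entries are $1/\Delta$ on edges and $0$ elsewhere. For $0<\theta\leq\frac12$, a \emph{$\theta$-run} in $G_i$ is a random walk with transition matrix $M_i$ that halts with probability $\theta$ before each step. A $\theta$-run from $a$ ends at $b$ with probability $K_{i,\theta}(a,b)$, where
$$K_{i,\theta}:=\theta\sum_{j\geq0}(1-\theta)^jM_i^j.$$
Its expected number of visits to $b$, counting the start, is $K_{i,\theta}(a,b)/\theta$. The matrix $K_{i,\theta}$ is symmetric and stochastic. It is $2\Delta$-smooth because $K_{i,\theta}\geq\frac12K_{i,\theta}M_i$. Let
$$H:=K_{1,\theta}\otimes\dots\otimes K_{d,\theta}.$$
Given $f$, $\theta$ and $0<\eta<\frac12$, call a vertex $v$ \emph{good} if, for every successor $X$, we have $v\notin X$ and $H(v,A)\geq1-\eta$, where $A$ is the component of $G-X$ containing $v$.

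\begin{lemma}\label{good}
For every position $f$ of $m$ cops, all but at most $350\Delta dm/(\theta\eta)$ vertices are good.
\end{lemma}

\begin{proof}
First we define a random walk from a vertex $v$. Give each coordinate an independent Poisson clock of rate $1$. When a clock rings, its coordinate instantly performs a $\frac12$-run. Write $K_i:=K_{i,1/2}$. The location $Z(t)$ at time $t$ has distribution $S_t(v,\cdot)$, where
$$S_t:=S_{1,t}\otimes\dots\otimes S_{d,t}\qquad\text{and}\qquad S_{i,t}:=e^{-t}\sum_{j\geq0}\frac{t^j}{j!}K_i^j .$$
The series shows that $S_{i,s}\leq e^{t-s}S_{i,t}$ for $s\leq t$. Let $0<t\leq1$. The terms with $j\geq1$ sum to a $2\Delta$-smooth matrix. Since $I\leq2K_i$, the term $j=0$ is at most $2/t$ times the term $j=1$. Thus $S_{i,t}$ is $(6\Delta/t)$-smooth. Let $T$ be the average of the $d$ matrices $I\otimes\dots\otimes K_i\otimes\dots\otimes I$, and let $R_t:=S_tT$. Then $R_t$ is $(6\Delta/t)$-smooth. Also define
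$$J:=\sum_{i=1}^d\ \bigotimes_{j<i}K_{j,\theta}\ \otimes\ \big(2e\,S_{i,1}K_i+\theta^{-1}K_{i,\theta}\big)\ \otimes\ \bigotimes_{j>i}S_{j,1}.$$
This matrix is $6\Delta$-smooth, and its column sums equal $d(2e+\theta^{-1})\leq4d/\theta$.

Next we choose $v$. Let $\alpha:=\eta/100$ and $a_k:=6\Delta d\,(R_{k/d}f)(v)$. Apply Theorem~\ref{hopf} with $S=S_{1/d}$ and $h=6\Delta d\,S_{1/d}Tf$. All but $600\Delta dm/\eta$ vertices $v$ satisfy
\begin{equation}\label{max}
a_1+\dots+a_k\leq\alpha k\qquad\text{for all }k\geq1.
\end{equation}
By Markov's inequality, all but $48\Delta dm/(\theta\eta)$ vertices satisfy
\begin{equation}\label{markov}
6\Delta\,(Jf)(v)\leq\eta/2.
\end{equation}
Since $\theta\leq\frac12$, it suffices to show that every $v$ satisfying \eqref{max} and \eqref{markov} is good.

Let $X$ be a successor. By \eqref{smooth}, $R_{k/d}(v,X)\leq a_k/k$ for $1\leq k\leq d$. In particular, $R_{1/d}(v,X)\leq\alpha$, whereas $R_{1/d}(v,v)\geq1/(2e)$. Hence $v\notin X$. Let $A$ be the component of $G-X$ containing $v$. Write $x\sim y$ if $x=y$, or if $x$ and $y$ lie in the same component of $G-X$.

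We first compare the walk at two times. The runs performed between times $s$ and $t$ make an expected $2d\int_s^tR_r(v,X)\,dr$ visits to $X$. If they make none, then $Z(s)\sim Z(t)$. Moreover, $R_r\leq eR_{j/d}$ for $(j-1)/d\leq r\leq j/d$. So for $0\leq k\leq l\leq d$,
\begin{equation}\label{along}
\Pb\big[Z(k/d)\not\sim Z(l/d)\big]\leq2e\sum_{j=k+1}^{l}\frac{a_j}{j}\leq\frac{2e\alpha l}{k+1}.
\end{equation}

Now we compare two independent walks $Z$ and $Z'$ from $v$ at one time $t=k/d$, where $1\leq k\leq d$. Join $Z(t)$ to $Z'(t)$ through one copy of each factor, as follows. For $i=1,\dots,d$ in turn, retrace the runs of the $i$-th coordinate of $Z$ back to $v_i$, and then follow the runs of the $i$-th coordinate of $Z'$. During stage $i$, each other coordinate $j$ has distribution $S_{j,t}(v_j,\cdot)$, independently of the rest. For each of the two walks, the expected number of visits by the runs of coordinate $i$ to a vertex $b$ of $G_i$ is
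\begin{equation}\label{visits}
2\int_0^t(S_{i,r}K_i)(v_i,b)\,dr\leq2et\,(S_{i,t}K_i)(v_i,b).
\end{equation}
Summing over the stages and the two walks,
\begin{equation}\label{across}
\Pb\big[Z(t)\not\sim Z'(t)\big]\leq4etd\,R_t(v,X)\leq4ea_k.
\end{equation}

We now apply the majority argument. For each $j\geq0$ with $2^j\leq d$, inequality \eqref{max} gives an integer $k_j\in(2^{j-1},2^j]$ with $a_{k_j}\leq2\alpha$. By \eqref{across}, some class $D_j$ of $\sim$ contains $Z(k_j/d)$ with probability at least $1-8e\alpha$. By \eqref{along}, $Z(k_j/d)\sim Z(k_{j+1}/d)$ with probability at least $1-8e\alpha$. Since $24e\alpha<1$, with positive probability these two equivalent vertices lie in $D_j$ and $D_{j+1}$ respectively. Hence $D_j=D_{j+1}$. Similarly, \eqref{along} with $k=0$ and $l=k_0=1$ gives $D_0=A$. So $D_j=A$ for all $j$. Applying \eqref{along} to the last $k_j$ and $l=d$,
$$\Pb[Z(1)\notin A]\leq16e\alpha\leq\eta/2.$$

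Finally, obtain $Y$ from $v$ by an independent $\theta$-run in each coordinate, so that $Y$ has distribution $H(v,\cdot)$. Join $Z(1)$ to $Y$ one coordinate at a time, as above. By \eqref{visits}, the expected number of visits to $X$ is at most $J(v,X)$. This is at most $\eta/2$ by \eqref{smooth} and \eqref{markov}. Therefore $H(v,A)\geq1-\eta$.
\end{proof}

A good vertex might still be cut off by a distant barrier, and different vertices might be cut off by different moves of the cops. The next lemma merges all these barriers. For an edge $xy$, let $\omega(x,y)$ be the maximum of $|H(x,A)-H(y,A)|$ over all successors $X$ and all components $A$ of $G-X$.

\begin{lemma}\label{three}
Suppose that $f$ has no safe vertex, and that the set $B$ of good vertices has size greater than $N/2$. Then $B$ has a partition into sets $B_1,B_2,B_3$ of size at most $N/2$, and there are functions $g_1,g_2,g_3:V(G)\to[0,1]$, such that
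\begin{itemize}
\item $g_k\geq1-\eta$ on $B_k$, and $g_k\leq\eta$ on $B\setminus B_k$;
\item at each vertex, at most one of $g_1,g_2,g_3$ exceeds $\frac12$;
\item $|g_k(x)-g_k(y)|\leq\omega(x,y)$ for each edge $xy$.
\end{itemize}
\end{lemma}

\begin{proof}
Each good vertex lies in a component of $G-X$ with at most $N/2$ vertices, for some successor $X$. List these components as $A_1,A_2,\dots$. They cover $B$. If $x$ is good, then $H(x,A_i)\geq1-\eta$ when $x\in A_i$, and $H(x,A_i)\leq\eta$ otherwise.

Choose $j\geq0$ maximum such that $B_1:=B\cap(A_1\cup\dots\cup A_j)$ has size at most $N/2$. Let $B_2:=(B\cap A_{j+1})\setminus B_1$ and $B_3:=B\setminus(B_1\cup B_2)$. Then $|B_2|\leq|A_{j+1}|\leq N/2$, and $|B_3|<N/2$ by the choice of $j$. Let
$$a(x):=\max\{0,H(x,A_1),\dots,H(x,A_j)\},\qquad b(x):=\max\{a(x),H(x,A_{j+1})\}.$$
Put $g_1:=a$, $g_2:=\min\{b,1-a\}$ and $g_3:=1-b$. The first property follows from the previous paragraph. The second holds since $a\leq b$. The third is preserved by maxima, minima and subtraction from $1$.
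\end{proof}

The last ingredient is an isoperimetric inequality, proved by the semigroup method of Ledoux \cite{Ledoux}. For $\{0,1\}$-valued functions, a bound of this order also follows from the cut-rank inequality of Cam, Gavoille, Le Borgne and Martiel \cite{CGLM}. Means and variances of functions on $V(G)$ refer to the uniform distribution.

\begin{lemma}\label{iso}
Let $g:V(G)\to[0,1]$ and $\rho:V(G)\to[0,\infty)$ satisfy $|g(x)-g(y)|\leq\rho(x)+\rho(y)$ for each edge $xy$. Then $\Var g\leq W\,\E\rho$.
\end{lemma}

\begin{proof}
Let $q\in[0,1]$. Given $x$, let $\xi$ be a random vertex with independent coordinates, where $\xi_i$ is set to $x_i$ with probability $q$ and is otherwise uniform. Let $h_q(x)$ be the mean of $g(\xi)$, and let $u_i(x)$ be its mean given $\xi_i=x_i$. Then $\varphi(q):=\E[gh_q]$ satisfies $\varphi(1)-\varphi(0)=\Var g$.

Let $\Gamma_i(x)$ be the copy of $G_i$ through $x$, and let $\bar u_i(x)$ be the mean of $u_i$ on it. By the product rule, $\frac{d}{dq}h_q=\sum_i(u_i-\bar u_i)$. So $\varphi'(q)$ is the sum over $i$ of the average covariance of $g$ and $u_i$ on a copy of $G_i$. A copy $\Gamma$ is connected, so any two values of $g$ on $\Gamma$ differ by at most $2\sum_{y\in\Gamma}\rho(y)$. Thus the standard deviation of $g$ on $\Gamma$ is at most $\sum_{y\in\Gamma}\rho(y)$. Let $s_i(x)$ be the standard deviation of $u_i$ on $\Gamma_i(x)$. By Cauchy--Schwarz,
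$$\varphi'(q)\leq\sum_in_i\,\E[\rho s_i]\leq W\,\E\Big[\rho\,\Big(\sum_is_i^2\Big)^{1/2}\Big].$$
Now fix $x$ and $q<1$. The distribution of $\xi_i$ is at least $1-q$ times the uniform distribution. So the conditional expectation of $g(\xi)$ given $\xi_i$ has variance at least $(1-q)s_i(x)^2$. Since the $\xi_i$ are independent, these $d$ variances sum to at most the variance of $g(\xi)$, which is at most $\frac14$. Hence $\varphi'(q)\leq W\,\E\rho/(2\sqrt{1-q})$. Integrating over $q$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $m\leq N/(10^5\Delta(d+W))$. Suppose that some position $f$ of $m$ cops has no safe vertex. Take $\theta=\frac12$ and $\eta=\frac1{10}$. By Lemma~\ref{good}, $|B|\geq0.9N$. Apply Lemma~\ref{three}, and let $B_k$ be the largest part. Then $|B_k|\geq0.3N$ and $|B\setminus B_k|\geq0.4N$, so
$$\Var g_k\geq0.3\cdot0.4\cdot0.8^2>0.07.$$

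Let $xy$ be an edge, with $x_i\neq y_i$. Sample $Y$ from $H(x,\cdot)$ and $Y'$ from $H(y,\cdot)$, using the same runs in all coordinates other than $i$. Join $Y$ to $Y'$ by retracing the $i$-th run of $Y$, stepping from $x_i$ to $y_i$, and following the $i$-th run of $Y'$. The expected number of visits to a successor $X$ is $2H(x,X)+2H(y,X)$. If there is no visit, then $Y$ and $Y'$ lie in the same component of $G-X$. So \eqref{smooth} gives $\omega(x,y)\leq\rho(x)+\rho(y)$, where $\rho:=4\Delta Hf$.

By Lemma~\ref{iso}, $\Var g_k\leq4\Delta Wm/N\leq4\cdot10^{-5}$, which is a contradiction. Thus every position has a safe vertex, and Lemma~\ref{safe} completes the proof.
\end{proof}

We turn to the tightness of Theorem~\ref{main}. Its two terms correspond to two standard strategies for the cops. The first is to start on a dominating set, which we obtain from the Hamming code. Choose $p$ with $2^p-1\leq d<2^{p+1}-1$. Let $z_1,\dots,z_{2^p-1}$ be the non-zero vectors of $\mathbb F_2^p$. Let $\chi_i:V(G_i)\to\mathbb F_2$ be a proper colouring of a spanning tree of $G_i$. Give $x\in V(G)$ the colour $\sum_{i<2^p}\chi_i(x_i)z_i$. Every colour class is dominating, so
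\begin{equation}\label{dom}
\cinf(G)\leq N/2^p\leq2N/d.
\end{equation}

The second strategy is to sweep. Suppose that $V(G)$ is ordered so that $|\partial F|\leq b$ for every final segment $F$. The cops confine the robber to $F$ by occupying $\partial F$, while a spare cop walks to the first vertex of $F$. Repeating this shows that $\cinf(G)\leq b+1$. The sets so occupied form a tree decomposition of width at most $b$.

Suppose that each $G_i$ is a path or a cycle. Fix a vertex $o$ whose coordinate in each path is an end of that path. The \emph{layer} $L_j$ is the set of vertices at distance $j$ from $o$. Bobkov, Marsiglietti and Melbourne \cite{BMM} proved that the largest atom $\mu$ of a log-concave distribution on $\mathbb Z$ with variance $\sigma^2$ satisfies
\begin{equation}\label{atom}
(1+12\sigma^2)^{-1/2}\leq\mu\leq2(1+4\sigma^2)^{-1/2}.
\end{equation}
The distance from $o$ to a random vertex is a sum of $d$ independent log-concave variables, and so is log-concave. For a path, the summand has variance $(n_i^2-1)/12\geq n_i^2/16$. For a cycle its atoms are at most $2/n_i$, so by \eqref{atom} its variance is at least $n_i^2/100$. Thus, by \eqref{atom} again, every layer has at most $10N/W$ vertices. Sweeping layer by layer gives $\cinf(G)\leq20N/W$. Together with \eqref{dom} and Theorem~\ref{main}, this proves the following.

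\begin{corollary}
Every cartesian product $G$ of $d$ paths and cycles, each with at least two vertices, satisfies
$$\frac{N}{2\cdot10^5\,(d+W)}<\cinf(G)\leq\frac{22N}{d+W}.$$
In particular, $\cinf(Q_d)=\Theta(2^d/d)$.
\end{corollary}

Likewise, the $d$-th cartesian power of any fixed connected graph with $n\geq2$ vertices needs $\Theta(n^d/d)$ cops. The factor $\Delta$ in Theorem~\ref{main} cannot be omitted. In the product of two stars, two cops starting at the central vertex catch or surround the robber in one move.

When the sides of a grid are long, the same lemmas give the leading constant. Let $P_n^{\square d}$ be the product of $d$ paths on $\{0,\dots,n-1\}$, with $o=(0,\dots,0)$. Let $w(n,d)$ be the size of its largest layer. By \eqref{atom},
\begin{equation}\label{width}
n^{d-1}/\sqrt d\leq w(n,d)\leq4n^{d-1}/\sqrt d.
\end{equation}

\begin{theorem}\label{sharp}
If $d\geq2$ and $n/\sqrt d\to\infty$, then $\cinf(P_n^{\square d})=(1+o(1))\,w(n,d)$. In particular, $\cinf(P_n\cp P_n\cp P_n)=(\frac34+o(1))n^2$.
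\end{theorem}

\begin{proof}
Write $G:=P_n^{\square d}$ and $w:=w(n,d)$. First we prove the upper bound. Order the vertices by layer, and within each layer by first coordinate. Say a final segment $F$ starts in $L_j$ at a vertex with first coordinate $a$. Each vertex $x\in\partial F$ lies in $L_j$ with $x_1\leq a$, or in $L_{j-1}$ with $x_1\geq a-1$. Among the latter, those with $a\leq x_1\leq n-2$ are mapped injectively to vertices of $L_j$ with $x_1>a$ by increasing $x_1$. The rest have $x_1\in\{a-1,n-1\}$. So $|\partial F|\leq w+2w(n,d-1)$, which is $(1+O(1/n))w$ by \eqref{width}. Hence sweeping needs only $(1+o(1))w$ cops.

For the lower bound, let $f$ be a position of $m\leq w$ cops with no safe vertex. By Lemma~\ref{safe}, it suffices to show that $m\geq(1-o(1))w$. Take $\Delta=2$ and $\theta=\eta=(\sqrt d/n)^{1/3}$. By Lemma~\ref{good} and \eqref{width}, $|B|=(1-\beta)N$ with $\beta\leq2800\,\theta=o(1)$. Let $B_k$ and $g_k$ be given by Lemma~\ref{three}.

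We now estimate $\omega$. Let $\pi:\mathbb Z\to\{0,\dots,n-1\}$ have period $2n$, with $\pi(a)=\pi(-1-a)=a$ for $0\leq a<n$. It maps the simple random walk on $\mathbb Z$ to the walk with matrix $M_i$. So $H(x,\cdot)$ is the distribution of $\pi(x+\zeta)$, where $\pi$ acts coordinatewise and the coordinates of $\zeta$ are the ends of independent $\theta$-runs from $0$ in $\mathbb Z$. Their common distribution $\nu$ is symmetric, and satisfies $2\nu(j)=(1-\theta)(\nu(j-1)+\nu(j+1))$ for $j\neq0$. Thus $\nu(j)=\nu(0)r^{|j|}$, where $r\in(0,1)$ solves $(1-\theta)(r+1/r)=2$. Note that $r=1-o(1)$.

It follows that $H$ is $(1/r)$-smooth. Since $H$ is symmetric, $rH(x,u)\leq H(y,u)$ for every edge $xy$ and vertex $u$. In particular, $\omega(x,y)\leq1-r$. Also, $\pi(x+\zeta)$ and $\pi(y+\zeta)$ are equal or adjacent. If exactly one of them lies in a component $A$ of $G-X$, then the other lies in $X$. So $|H(x,A)-H(y,A)|\leq\max\{H(x,X),H(y,X)\}\leq H(x,X)/r$. By \eqref{smooth},
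$$\omega(x,y)\leq\rho(x),\qquad\text{where }\rho:=r^{-2}Hf.$$

For $\frac32-r<s<1-\eta$, let $F_k(s):=\{x:g_k(x)>s\}$. If $x\in\partial F_k(s)$, then $g_k(x)\leq s<g_k(x)+\rho(x)$, and $g_k(x)>s-(1-r)>\frac12$. Thus each vertex $x$ lies in $\partial F_k(s)$ for at most one value of $k$, and for a set of $s$ of measure at most $\rho(x)$. Hence
\begin{equation}\label{coarea}
\int_{3/2-r}^{1-\eta}\ \sum_{k=1}^3|\partial F_k(s)|\,ds\leq\sum_x\rho(x)=m/r^2.
\end{equation}

It remains to bound the integrand from below. Let $\ell_j:=|L_j|$. Let $\Phi$ be the piecewise linear function on $[0,N]$ with $\Phi(\ell_0+\dots+\ell_{j-1})=\ell_j$ for $0\leq j\leq d(n-1)+1$. Its slopes are $\ell_{j+1}/\ell_j-1$, so $\Phi$ is concave by log-concavity.

Bollob\'as and Leader \cite{BL} proved that, among sets $F\subseteq V(G)$ of a given size, $|\partial F|$ is minimised by a set consisting of some layers $L_0,\dots,L_{j-1}$ and a fraction $\lambda<1$ of $L_j$. Products of chains have the normalised matching property \cite{Anderson}: a fraction $\lambda$ of $L_j$ has at least $\lambda\ell_{j+1}$ neighbours in $L_{j+1}$. So this set, if non-empty, has boundary at least $(1-\lambda)\ell_j+\lambda\ell_{j+1}$. That is, $|\partial F|\geq\Phi(|F|)$ for every non-empty $F$.

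The sequence $(\ell_j)$ is symmetric and unimodal, so $\Phi$ takes the value $w$ at a point of $[(N-w)/2,N/2]$. Also $\Phi(N)=0$ and $w=o(N)$. By concavity, $\Phi((\frac12+\beta)N)\geq(1-o(1))w$. By concavity again,
$$|\partial F|\geq(2-o(1))\,w|F|/N\qquad\text{whenever }|F|\leq(\tfrac12+\beta)N.$$
Since $F_k(s)\cap B=B_k$, this applies to each $F_k(s)$, and $\sum_k|F_k(s)|\geq(1-\beta)N$. So the integrand in \eqref{coarea} is at least $(2-o(1))w$, uniformly in $s$. The interval has length $\frac12-o(1)$. Therefore $m\geq(1-o(1))w$.

The last claim follows since $w(n,3)=(\frac34+o(1))n^2$; see \cite{KT}.
\end{proof}

The sweep in this proof gives a tree decomposition, and $\cinf(G)\leq\tw(G)+1$. So in the same range $P_n^{\square d}$ also has treewidth $(1+o(1))w(n,d)$. The scale $\sqrt d$ in Theorem~\ref{sharp} is the right one: if $n\leq\sqrt d/4$, then \eqref{dom} and \eqref{width} show that $w(n,d)/2$ cops suffice. For such short grids our bounds determine only the order of magnitude, and we have not tried to optimise the constant $10^5$. In particular, we do not know whether $d\,2^{-d}\cinf(Q_d)$ converges as $d\to\infty$.

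\end{document}
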